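\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Res}{\mathbb{S}}
\newcommand{\boole}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\hilb}{hilb}
\DeclareMathOperator{\sel}{sel}
\DeclareMathOperator{\med}{median}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\newenvironment*{proof}{\begin{trivlist}\item[]
\noindent\textbf{Proof:}}{$\Box$\par\end{trivlist}}
\newenvironment*{proof*}[1]{\begin{trivlist}\item[]
\noindent\textbf{Proof of #1:}}{$\Box$\par\end{trivlist}}

\begin{document}

\title{Which Processes Are Perigraphic?\\
  A Converse to the Theorem about Facts and Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The theorem about facts and words bounds the number of independent
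  facts inferrable from a text by mutual information, and mutual
  information by the vocabulary size. Being an upper bound, it never
  shows that any facts are present. We prove a converse. Consider a
  stationary process with a nonatomic ergodic decomposition into weak
  Bernoulli components, with no assumption on the mixing rate. If the
  information which a text carries about its component grows with an
  exponent $\beta\in(0,1)$, then independent fair bits can be inferred
  from the text exactly, and their number grows with any exponent below
  $\beta/(1+2\beta)$. This follows from a stronger bound in terms of
  the geometry of the ergodic decomposition, which we show to be sharp.
  In particular, the number of facts can grow with a strictly smaller
  exponent than the information, however the facts are chosen. We also
  prove an algorithmic version. Among finite-alphabet processes that
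  mix at some polynomial rate and have a vocabulary exponent below one,
  the perigraphic processes are exactly those whose algorithmic
  redundancy grows like a power of the text length.
\end{abstract}

\section{Introduction}

Statistical models of language treat a text as a sample from a
stationary stochastic process. A central conjecture about this process
is Hilberg's law, according to which the mutual information between two
adjacent blocks grows like a power of their length
\cite{Hilberg,Takahira,Lufkin}. This law is also studied as a source of
the power-law learning curves of language models \cite{D25}. Its usual
explanation is that texts describe a large stock of discrete independent
facts, which a reader learns one by one \cite{D11,Hutter,Michaud}. We
ask whether this explanation is forced:
\begin{quote}
  If the information in a text grows like a power of its length, must
  the text describe a power-law number of independent facts?
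\end{quote}
We will show that it must, provided that the source gradually forgets
everything except its persistent topic.

The question comes from the paper of D\k{e}bowski \cite{D18}. There a
process is called \emph{strongly nonergodic} if an infinite sequence of
independent fair bits, the probabilistic facts, can be recovered from its
sample paths regardless of where we start reading. It is called
\emph{perigraphic} if a computable function recovers a power-law number
of bits of a fixed algorithmically random sequence, the algorithmic
facts. The theorem about facts and words states that, on the scale of
power-law exponents,
\begin{align}
  \text{facts}\le\text{mutual information}\le\text{words}.
\end{align}
The hypothesis of \cite{D18} is that natural language is perigraphic.
As that paper points out, the hypothesis cannot be deduced from the
theorem, since the inequalities go the wrong way.

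There are two reasons to doubt that they can be reversed. First, the
information may be transient. Some ergodic processes obey Hilberg's law
because their facts slowly change \cite{D12}. Second, even persistent
information need not consist of bits. G\'acs and K\"orner \cite{GK}
showed that two variables may have a large mutual information although
almost nothing can be computed exactly from each of them alone.

We remove the first obstacle by assuming that the ergodic components are
weak Bernoulli, and we prove that the second one then costs only a change
of the exponent. Let $\gamma$ be the best exponent of the number of
facts, and let $\beta$ be the exponent of the information that a text
carries about its ergodic component. We introduce a third exponent
$\rho$, such that texts of length $k$ can tell apart about $\exp(k^\rho)$
components. For $\beta<1$ we obtain
\begin{align}
  \label{Sandwich}
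  \frac{\beta}{1+2\beta}\le\frac{\rho}{1+2\rho}\le\gamma\le\beta .
\end{align}
Both inequalities adjacent to $\gamma$ are attained, by two exchangeable
processes which share the same $\beta$ and $\rho$. Without the weak
Bernoulli condition, $\gamma$ can vanish for any $\beta\in(0,1)$. An
algorithmic counterpart of (\ref{Sandwich}) yields a necessary and
sufficient condition for a process to be perigraphic.

Several later versions of the theorem about facts and words are known
\cite{D20,D22}, all of which bound the facts from above. To our
knowledge, lower bounds were available only for sources with the facts
built in, such as the Santa Fe and Oracle processes \cite{D11,D20}. Our
tools come mostly from other areas. Links between information and metric
entropy are classical for IID data \cite{HO,YB}. Obtaining the same
output from two independent samples is the subject of replicable learning
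\cite{ILPS}. For IID data, a replicable choice among $e^M$ hypotheses is
known to cost about $M^2$ observations \cite{Bun,HIKLY,Zhang}. It can be
made by exponential weights \cite{MT} followed by correlated sampling
\cite{Broder,Holenstein}, see \cite{GKM,HIY}, and we follow this scheme,
with the test sets of \cite{Yatracos,BKSW}. Our upper bound for facts
adapts the hypercontractive argument of Bogdanov and Mossel \cite{BM}.
The algorithmic part uses the reduction of random seeds due to Newman
\cite{Newman} and the idea of extracting Kolmogorov complexity with a
short advice \cite{VV,FHPVW}.

What is new is the converse itself, together with two steps of its proof.
We show that replicable selection works at almost the IID cost for every
weak Bernoulli process, although sample averages of such a process may
converge arbitrarily slowly. Then we merge the selections made at all
scales into one infinite sequence of exactly fair, or algorithmically
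random, bits.

The paper is organized as follows. Section \ref{secWB} recalls weak
Bernoulli processes and Hilberg exponents. Sections \ref{secFacts} and
\ref{secPeri} introduce the quantities to be compared in the
probabilistic and the algorithmic setting. Section \ref{secMain} states
the converse theorems, Section \ref{secExamples} discusses their
sharpness, and Section \ref{secConclusion} concludes. Appendix
\ref{appInfo} relates $\beta$ to $\rho$, and Appendix \ref{appStable}
develops the selection procedure. Appendices \ref{appProb} and
\ref{appAlg} construct the facts. Appendix \ref{appExamples} treats the
examples.

\section{Weak Bernoulli processes and Hilberg exponents}
\label{secWB}

Let $(X_i)_{i=1}^\infty$ take values in a countable alphabet $\X$, whose
size is denoted by $D$ when it is finite. Logarithms are natural. For a
stationary measure $F$, we write $F_k$ for the law of the block $X_1^k$,
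$F(X_1^k)$ for the probability of the observed block, and $\E_F$ for the
expectation. Distances between distributions are in total variation,
$\|G-G'\|:=\sup_A|G(A)-G'(A)|$.

\begin{definition}
  Let $b_F(l)$ be the supremum over $m$ and $n$ of the distance between
  the law of $(X_1^m,X_{m+l+1}^{m+l+n})$ under $F$ and the product
  $F_m\times F_n$. A stationary measure $F$ is called \emph{weak
    Bernoulli}, or absolutely regular, if $b_F(l)\to0$.
\end{definition}
The function $b_F$ is nonincreasing. By induction, the joint law of $s$
blocks separated by gaps of length $l$ is within $sb_F(l)$ of the product
of their laws. Weak Bernoulli measures are ergodic. They include IID
processes, functions of stationary irreducible aperiodic Markov chains
with countably many states, and mixing processes with a finite excess
entropy, see \cite{Bradley}.

We will often use two standard inequalities. For any distribution $Q$ on
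$\X^n$ and any distributions $G$ and $G'$ on a countable set,
\begin{gather}
  \label{Barron}
  F\left(\log\frac{F(X_1^n)}{Q(X_1^n)}\le -t\right)\le e^{-t},
  \\
  \label{Affinity}
  1-\|G-G'\|\le\sum_x\sqrt{G(x)G'(x)}\le\sqrt{1-\|G-G'\|^2}.
\end{gather}
By (\ref{Barron}), the negative part of a log-likelihood ratio has
expectation at most $1$. So the Markov inequality applies to such a ratio
after we add $1$ to its mean.

\begin{definition}
  The \emph{Hilberg exponent} of a sequence of numbers $s(n)$ and the
  \emph{typical Hilberg exponent} of a sequence of random variables
  $Y_n$ are
  \begin{align}
    \hilb s(n)&:=\limsup_{n\to\infty}\frac{\log\max\{1,s(n)\}}{\log n},
    \\
    \hilb_F Y_n&:=\inf\{c>0: F(Y_n\ge n^c)\to0\}.
  \end{align}
\end{definition}
The first definition is that of \cite{D20,D22}. The earlier variant in
\cite{D18} restricts $n$ to powers of two, and we will say where the
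difference matters. By \cite[Section 6]{D20}, if $s(n)/n\to h$ and
$s(n)-hn$ is bounded below, then
\begin{align}
  \label{Telescope}
  \hilb\,[s(n)-hn]=\hilb\,[2s(n)-s(2n)].
\end{align}

\section{Facts, information, and resolution}
\label{secFacts}

A stationary measure has a unique ergodic decomposition
$P=\int F\,\pi(dF)$. We regard the random component $F$ as the topic of
the text, and we use $P$ also for the joint law of the topic and the
text. The phrase ``almost every $F$'' refers to $\pi$. We write
$\HH(X):=-\log P(X)$ for the pointwise entropy and
$\II(X;Y):=\HH(X)+\HH(Y)-\HH(X,Y)$ for the pointwise mutual information.

\begin{definition}[cf.\ \cite{D18}]
  A \emph{system of facts} consists of independent fair bits
  $(Z_k)_{k=1}^\infty$ and a function
  $g:\mathbb{N}\times\X^*\to\{0,1,2\}$ such that
  \begin{align}
    \label{Knowability}
    \lim_{n\to\infty}P(g(k;X_i^{i+n-1})=Z_k)=1
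    \quad\text{for all $i$ and $k$}.
  \end{align}
  The set of inferrable facts is
  $U(X_1^n):=\{l\in\mathbb{N}:g(k;X_1^n)=Z_k\text{ for all }k\le l\}$.
\end{definition}
By (\ref{Knowability}), the bits $Z_k$ are almost surely shift invariant,
so they are functions of $F$. A process which has a system of facts is
called strongly nonergodic. This is equivalent to $\pi$ being nonatomic
\cite{D09}, and it says nothing about how fast the facts can be inferred.

We will compare the number of facts with two quantities that do not
depend on any choice of $g$ and $Z_k$. The first is the pointwise
information about the topic,
\begin{align}
  R_n:=\log\frac{F(X_1^n)}{P(X_1^n)}.
\end{align}
The second measures how few topics look like $F$ on texts of length $k$.
\begin{definition}
  Put $B_k(F,\epsilon):=\{F':\|F'_k-F_k\|\le\epsilon\}$. The
  \emph{resolution} at $F$ is
  \begin{align}
    \Res_k(F,\epsilon):=-\log\pi(B_k(F,\epsilon)).
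  \end{align}
  The exponents of facts, information, and resolution are
  \begin{align}
    \gamma(F)&:=\hilb_F\card U(X_1^n),
    &
    \beta(F)&:=\hilb_F R_n,
    &
    \rho(F)&:=\hilb\Res_k(F,1/4).
  \end{align}
\end{definition}
The resolution is nondecreasing in $k$. It is finite for almost every
$F$, since the space of distributions on $\X^k$ is separable.

\section{Perigraphic processes and model complexity}
\label{secPeri}

In the algorithmic setting, the alphabet is finite and there is a single
ergodic measure $P=F$. We write $\HH_a(u):=K(u)\log2$, where $K$ is the
prefix-free Kolmogorov complexity, and
$\II_a(u;v):=\HH_a(u)+\HH_a(v)-\HH_a(u,v)$. A binary sequence $z$ is
algorithmically random if $K(z_1^k)-k$ is bounded below \cite{LV}.

\begin{definition}[cf.\ \cite{D18,D22}]
  For a computable $g:\mathbb{N}\times\X^*\to\{0,1,2\}$ and an
  algorithmically random $z$, let
  $U_a(X_1^n):=\{l\in\mathbb{N}:g(k;X_1^n)=z_k\text{ for all }k\le l\}$.
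  The process is \emph{perigraphic} if $\hilb\E\card U_a(X_1^n)>0$ for
  some such $g$ and $z$.
\end{definition}

The counterpart of $R_n$ is the \emph{algorithmic redundancy}
$\HH_a(X_1^n)-\HH(X_1^n)$. Up to $O(\log n)$, it is a lower bound for the
cumulative excess loss of every computable language model. The
counterpart of the resolution is the \emph{model complexity}
\begin{align}
  \Res^a_k:=\min\{\HH_a(G):\|G-F_k\|\le1/4\},
\end{align}
where $G$ ranges over rational distributions on $\X^k$. We put
\begin{align}
  \beta_a&:=\hilb\,\med\,[\HH_a(X_1^n)-\HH(X_1^n)],
  &
  \rho_a&:=\hilb\Res^a_k .
\end{align}

A computable $g$ cannot search for shortest programs. We therefore
assume that the process can be learned effectively at some power-law
rate.
\begin{definition}
  The process has a \emph{code with exponent $\kappa$} if there is a
  computable sequence of positive rational distributions $Q_n$ on $\X^n$
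  such that $\E\log[F(X_1^n)/Q_n(X_1^n)]\le n^{\kappa+o(1)}$ along powers
  of two.
\end{definition}
This is where words enter. Let $\kappa$ be the exponent of the expected
number of PPM words plus the PPM order, that is, the right-hand side of
the theorem about facts and words. By \cite[Appendix B]{D18}, the expected
length of the PPM code exceeds $hn\le\E\HH(X_1^n)$ by at most
$n^{\kappa+o(1)}$ along powers of two, where $h$ is the entropy rate. A
rational approximation of the PPM probability within a factor of two is
then a code with exponent $\kappa$. Thus Heaps' law for PPM words with an
exponent below one supplies a code with $\kappa<1$.

\section{Converse theorems about facts and words}
\label{secMain}

The first result states that a power-law amount of information about the
topic always contains a power-law number of facts. A single system of
facts serves almost all topics.

\begin{theorem}[converse I]
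  \label{theoMain}
  Let $\pi$ be nonatomic and concentrated on weak Bernoulli measures.
  \begin{enumerate}
  \item For every system of facts and almost every $F$, we have
    $\gamma(F)\le\beta(F)\le\rho(F)$. If $\beta(F)<1$, then also
    $\rho(F)\le\beta(F)/(1-\beta(F))$.
  \item For every $\delta>0$, there is a system of facts such that, for
    almost every $F$ with $\rho(F)<\infty$,
    \begin{align}
      \label{Main}
      \gamma(F)\ge\frac{\rho(F)}{1+(2+\delta)\rho(F)}
      \ge\frac{\beta(F)}{1+(2+\delta)\beta(F)}.
    \end{align}
  \item If the alphabet is finite, then for the same system and almost
    every $F$, the exponents $\gamma(F)$, $\beta(F)$, and $\rho(F)$ are
    either all zero or all positive.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Claim 1 consists of Theorems \ref{theoUpper} and \ref{theoInfoRes} from
  Appendix \ref{appInfo}. Claims 2 and 3 follow from claim 1 and Theorem
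  \ref{theoResFacts} from Appendix \ref{appProb}.
\end{proof}

The exponent in (\ref{Main}) has a simple origin. Naming a good model for
blocks of length $k$ takes about $M=k^\rho$ bits. To make different
samples agree on the same name, we need about $M^2$ blocks. Hence a text
of length $k^{1+2\rho}$ yields $k^\rho$ facts.

If the components have a bounded memory of their own, the hypothesis can
be expressed as Hilberg's law. Recall that $F$ has a finite excess entropy
if $\E_F\II_F(X_1^n;X_{n+1}^{2n})$ is bounded in $n$, where $\II_F$ is the
pointwise mutual information computed from $F$.

\begin{theorem}[Hilberg's law implies facts]
  \label{theoHilberg}
  Let the alphabet be finite. Let $\pi$ be nonatomic and concentrated on
  weak Bernoulli measures with a finite excess entropy. Suppose that
  $P(\II(X_1^n;X_{n+1}^{2n})\ge n^c)$ does not tend to zero for some
  $c>0$. Then
  \begin{align}
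    \label{Expected}
    \sup\,\hilb\E\card U(X_1^n)>0,
  \end{align}
  where the supremum is over systems of facts. If moreover
  $\hilb\E\II(X_1^n;X_{n+1}^{2n})<1$, then the supremum is at least
  $c/(1+2c)$.
\end{theorem}
\begin{proof}
  Let $R_n'$ be the analogue of $R_n$ for the block $X_{n+1}^{2n}$. Then
  \begin{align}
    \II(X_1^n;X_{n+1}^{2n})=\II_F(X_1^n;X_{n+1}^{2n})+R_n+R_n'-R_{2n}.
  \end{align}
  By (\ref{Barron}) and the Markov inequality, the terms $\II_F$ and
  $-R_{2n}$ have typical exponent zero. So
  $\hilb_F\II(X_1^n;X_{n+1}^{2n})\le\beta(F)$. By dominated convergence,
  the hypothesis implies $\beta(F)\ge c$ on a set of positive measure.

  Theorems \ref{theoInfoRes} and \ref{theoResFacts} now give a $c'>0$ and
  a set of positive measure on which $\E_F\card U(X_1^n)\ge n^{c'}/2$ for
  infinitely many powers of two. By the Markov inequality and the
  Borel-Cantelli lemma, this is impossible if
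  $\hilb\E\card U(X_1^n)<c'$. This proves (\ref{Expected}).

  The entropy rate $h$ is the average of the entropy rates of the
  components, so $\E R_n\le\E\HH(X_1^n)-hn$. Under the last hypothesis,
  (\ref{Telescope}) and Theorem \ref{theoUpper} yield $\beta(F)<1$, and
  hence $\rho(F)<\infty$, for almost every $F$. Then $c'$ can be any
  number below $c/(1+2c)$.
\end{proof}
The proof shows that the conclusion holds also when the lengths $n$ are
restricted to powers of two.

The algorithmic version concerns a single process, with no prior
distribution.

\begin{theorem}[converse II]
  \label{theoMainAlg}
  Let $F$ be a weak Bernoulli process over a finite alphabet which has a
  code with exponent $\kappa<1$. Then
  \begin{align}
    \sup_{g,z}\,\hilb\E\card U_a(X_1^n)
    \ge\frac{1-\kappa}{1+\kappa}\,\rho_a
    \ge\frac{1-\kappa}{1+\kappa}\,\beta_a .
  \end{align}
\end{theorem}
\begin{proof}
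  Combine Theorems \ref{theoRedModel} and \ref{theoModelFacts} from
  Appendix \ref{appAlg}.
\end{proof}
Here it matters that the Hilberg exponent runs over all lengths. Our
function $g$ reads $O(\log n)$ bits of advice from the length $n$ and
obtains the remaining, polynomially many, facts from the text. Advice is
a known necessity in extracting Kolmogorov complexity \cite{VV}. We do
not claim Theorem \ref{theoMainAlg} for lengths restricted to powers of
two.

Any polynomial mixing rate lets us replace the median by the expectation,
which closes the circle of implications.

\begin{theorem}[characterization of perigraphic processes]
  \label{theoChar}
  Let $F$ be a stationary process over a finite alphabet which has a code
  with exponent below one and satisfies $b_F(l)=O(l^{-c})$ for some
  $c>0$. The following conditions are equivalent:
  \begin{enumerate}
  \item The process is perigraphic.
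  \item $\hilb\E[\HH_a(X_1^n)-\HH(X_1^n)]>0$.
  \item $\rho_a>0$.
  \end{enumerate}
  If in addition $\hilb\E\II(X_1^n;X_{n+1}^{2n})=0$, they are equivalent
  to the algorithmic Hilberg law $\hilb\E\II_a(X_1^n;X_{n+1}^{2n})>0$.
\end{theorem}
\begin{proof}
  The known direction is $1\Rightarrow2$. Namely, by \cite[Appendix
  A]{D18} or \cite[Section 3]{D22}, the number $u:=\E\card U_a(X_1^n)$
  satisfies
  \begin{align}
    u\log2-6\log(u+1)\le\E[\HH_a(X_1^n)-\HH(X_1^n)]+O(\log n).
  \end{align}
  Implication $2\Rightarrow3$ is in Theorem \ref{theoRedModel}, and
  $3\Rightarrow1$ is in Theorem \ref{theoMainAlg}. The last claim follows
  from (\ref{Telescope}) applied to $\E\HH(X_1^n)$ and $\E\HH_a(X_1^n)$,
  which have the same rate $h$.
\end{proof}

\section{Sharpness of the exponents}
\label{secExamples}

It remains to see whether the loss in the exponent and the mixing
condition are needed. Let $(K_t)_{t=1}^\infty$ be IID with
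$P(K_t=j)=p_j\propto j^{-\alpha}$, where $\alpha>1$. Given numbers
$\theta_j\in[0,1]$, let $X_t=(K_t,Y_t)$, where $Y_t$ is a fresh toss of a
coin with bias $\theta_{K_t}$. If the $\theta_j$ are independent fair
bits, this is the Santa Fe process \cite{D11}. If they are independent
and uniform on $[0,1]$, we call it the \emph{blurred Santa Fe process}.
In both cases the components are IID.

\begin{theorem}
  \label{theoBlurred}
  For both processes and almost every $F$,
  \begin{align}
    \label{Both}
    \hilb\E\II(X_1^n;X_{n+1}^{2n})=\beta(F)=\frac1\alpha,
    \qquad
    \rho(F)=\frac1{\alpha-1}.
  \end{align}
  The Santa Fe process has a system of facts with $\gamma(F)=\beta(F)$.
  For the blurred process, every system of facts satisfies
  \begin{align}
    \label{Blurred}
    \max\{\gamma(F),\,\hilb\E\card U(X_1^n)\}\le\frac1{\alpha+1}
    =\frac{\rho(F)}{1+2\rho(F)}=\frac{\beta(F)}{1+\beta(F)}.
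  \end{align}
\end{theorem}
Thus the best exponent of facts for the blurred process is exactly
$1/(\alpha+1)$, and the first inequality in (\ref{Main}) cannot be
improved, apart from $\delta$, for any $\rho\in(0,\infty)$.

\begin{theorem}
  \label{theoDrift}
  For every $\alpha>1$, there is a strongly nonergodic process over a
  countable alphabet whose components are mixing in the ergodic-theoretic
  sense and satisfy $\beta(F)=1/\alpha$, whereas every system of facts has
  $\hilb\E\card U(X_1^n)=0$ and $\gamma(F)=0$ for almost every $F$.
\end{theorem}
Hence ordinary mixing cannot replace the weak Bernoulli condition in
Theorem \ref{theoMain}. Both examples are analyzed in Appendix
\ref{appExamples}.

\section{Conclusion}
\label{secConclusion}

We have shown that, for processes with weak Bernoulli components, a
power-law growth of persistent information implies a power-law growth of
the number of exactly inferrable facts. In this sense, every such source
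contains the structure that was put into the Santa Fe process by hand.
The exponent may drop, and we have found the largest possible drop in
terms of the resolution.

For natural language, the result turns an inductive step into a
conditional deduction. If language is weak Bernoulli and has a vocabulary
exponent below one, and if even its shortest descriptions have a
power-law median redundancy, then it is perigraphic. We have not tested
these premises. Compression experiments bound the redundancy only from
above, and our procedure for inferring facts is not efficient.

One quantitative question remains open. The largest exponent of facts that
is guaranteed by $\beta$ alone lies between $\beta/(1+2\beta)$ and
$\beta/(1+\beta)$, and we have not determined it.

\appendix

\section{Information and resolution}
\label{appInfo}

We begin with a pointwise form of the known upper bound for facts.
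\begin{theorem}[cf.\ \cite{D18}]
  \label{theoUpper}
  Every system of facts satisfies
  \begin{align}
    \label{Guess}
    P(\card U(X_1^n)\ge m,\ R_n\le t)\le e^t2^{-m}.
  \end{align}
  Moreover, $\gamma(F)\le\beta(F)\le\hilb\E R_n$ for almost every $F$.
\end{theorem}
\begin{proof}
  If $F$ and $X_1^n$ were independent, the first $m$ guesses would be
  right with probability at most $2^{-m}$. Their joint law has density
  $e^{R_n}$ with respect to the product law, which gives (\ref{Guess}).
  For $m=\lceil n^c\rceil$ and $t=n^c/2$ the bound is summable. So for
  almost every $F$ and all rational $c>0$, we have
  $F(\card U(X_1^n)\ge n^c,\,R_n\le n^c/2)\to0$. Hence
  $\gamma(F)\le\beta(F)$.

  The divergence $\E_FR_n$ is nonnegative and nondecreasing in $n$. The
  Markov inequality and the Borel-Cantelli lemma along powers of two give
  $\hilb\E_FR_n\le\hilb\E R_n$ for almost every $F$. Finally,
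  $\beta(F)\le\hilb\E_FR_n$ by (\ref{Barron}) and the Markov inequality.
\end{proof}

The next statement says that no other prior puts much more mass than
$\pi$ near a typical component.
\begin{theorem}
  \label{theoBalls}
  Let $\Theta_k$ be measurable sets of components, let $\nu_k$ be
  probability measures on distributions on $\X^k$, and let $\epsilon>0$.
  For almost every $F$ and all large $k$ such that $F\in\Theta_k$,
  \begin{align}
    \label{Balls}
    \pi(\Theta_k\cap B_k(F,2\epsilon))\ge
    k^{-2}\,\nu_k\{G:\|G-F_k\|\le\epsilon\}.
  \end{align}
\end{theorem}
\begin{proof}
  For a fixed $G$, the set $S:=\{F\in\Theta_k:\|G-F_k\|\le\epsilon\}$ is
  contained in $\Theta_k\cap B_k(F,2\epsilon)$ for each $F\in S$. So the
  integral of $1/\pi(\Theta_k\cap B_k(F,2\epsilon))$ over $S$ is at most
  $1$. Integrating over $G$, we obtain
  \begin{align}
    \int_{\Theta_k}\frac{\nu_k\{G:\|G-F_k\|\le\epsilon\}}
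    {\pi(\Theta_k\cap B_k(F,2\epsilon))}\,\pi(dF)\le1.
  \end{align}
  Hence (\ref{Balls}) fails on a set of measure at most $k^{-2}$, and the
  Borel-Cantelli lemma applies.
\end{proof}
For a finite alphabet, let $\nu_k$ be uniform on the distributions whose
values are multiples of $D^{-k}/8$, and let $\epsilon=1/8$. There are at
most $(8D^k+1)^{D^k}$ of them, so
\begin{align}
  \label{Crude}
  \Res_k(F,1/4)\le e^{O(k)}\quad\text{for almost every $F$}.
\end{align}

Mixing makes the radius in the definition of $\rho$ irrelevant.
\begin{theorem}
  \label{theoRadius}
  Let $\pi$ be concentrated on weak Bernoulli measures, let $\epsilon>0$,
  and let $s\ge12/\epsilon^2$ be an integer. For almost every $F$ and all
  large $k$,
  \begin{align}
    \Res_k(F,\epsilon)\le\Res_{2sk}(F,1/4)+2\log(2sk).
  \end{align}
  In particular, $\hilb\Res_k(F,\epsilon)\le\rho(F)$.
\end{theorem}
\begin{proof}
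  Put $\Theta_{2sk}:=\{F:sb_F(k)\le1/12\}$. Take $F$ in this set and
  $A\subset\X^k$. By the Chebyshev inequality, the frequency of $A$ among
  the $s$ odd-numbered $k$-blocks of $X_1^{2sk}$ is within $\epsilon/2$ of
  $F_k(A)$ with probability at least $1-1/(s\epsilon^2)-1/12\ge5/6$. So if
  $F,F'\in\Theta_{2sk}$ and $\|F_k-F'_k\|>\epsilon$, then
  $\|F_{2sk}-F'_{2sk}\|\ge2/3$. This shows that
  $\Theta_{2sk}\cap B_{2sk}(F,1/2)\subset B_k(F,\epsilon)$. Now apply
  Theorem \ref{theoBalls} at length $2sk$ and radius $1/4$, taking for
  $\nu_{2sk}$ the law of $F_{2sk}$ under $\pi$.
\end{proof}

Next we turn a good code into a short list of models.
\begin{theorem}[codes and lists]
  \label{theoLists}
  Let $Q_n$ be distributions on $\X^n$, and let $\kappa,\epsilon\in(0,1)$
  be rational. For each power of two $k$ there is a nonempty list
  $\Lambda_k$ of $\exp(O(k^{\kappa/(1-\kappa)}))$ distributions on $\X^k$
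  with the following property. If $F$ is weak Bernoulli and
  \begin{align}
    \label{GoodCode}
    F\left(\log\frac{F(X_1^n)}{Q_n(X_1^n)}\le n^\kappa\right)\ge\frac12
  \end{align}
  for all large powers of two $n$, then for all large $k$ some member of
  $\Lambda_k$ is within $5\epsilon$ of $F_k$. If $\X$ is finite and the
  $Q_n$ are rational and computable, then so are the lists.
\end{theorem}
\begin{proof}
  Let $s$ be the least power of two for which
  $R:=\lceil(2sk)^\kappa\rceil$ satisfies $R+5\le s\epsilon^2/4$. Then
  $R\le s=O(k^{\kappa/(1-\kappa)})$. Put $n:=2sk$ and cut $X_1^n$ into $s$
  segments of length $2k$. Let $Q^t$ and $F^t$ be the conditional laws of
  the second half of segment $t$ given the earlier segments, under $Q_n$
  and $F$ respectively. Conditional laws given null events are fixed
  arbitrarily. Let $\nu$ be the law of $Q^t$ when $X_1^n$ is drawn from
  $Q_n$ and $t$ is uniform. It does not depend on $F$.

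  Let $d_t$ be the distance between the two conditional laws of the whole
  segment $t$, so that $\|Q^t-F^t\|\le d_t$. Conditioning successively and
  using (\ref{Affinity}) with $\sqrt{1-d^2}\le e^{-d^2/2}$, we get
  \begin{align}
    \E_F\left[\sqrt{Q_n(X_1^n)/F(X_1^n)}\,
    \exp\Big(\frac12\sum_t d_t^2\Big)\right]\le1.
  \end{align}
  Also $\E_F\|F^t-F_k\|\le b_F(k)$. By (\ref{GoodCode}) and two Markov
  inequalities, with $F$-probability at least $1/2-1/8-1/8$ we have
  \begin{align}
    \log\frac{F(X_1^n)}{Q_n(X_1^n)}&\le R,
    &
    \sum_td_t^2&\le R+2\log8,
    &
    \frac1s\sum_t\|F^t-F_k\|&\le8b_F(k).
  \end{align}
  This event has $Q_n$-probability at least $e^{-R}/4$. On it, the average
  of $\|Q^t-F_k\|$ over $t$ is at most $\epsilon/2+8b_F(k)$, which is
  below $\epsilon$ for large $k$. Hence $\nu$ gives mass at least
  $p:=3^{-R}/(4s)$ to the ball of radius $\epsilon$ around $F_k$.

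  Consider the atoms of $\nu$ whose balls of radius $2\epsilon$ have mass
  at least $p$. Choose from them greedily a maximal family $\Lambda_k$ with
  pairwise distances above $4\epsilon$, or take any single distribution if
  there are none. The balls are disjoint, so $\card\Lambda_k\le1/p$. An
  atom within $\epsilon$ of $F_k$ is among those considered, so it is
  within $4\epsilon$ of a member of $\Lambda_k$.
\end{proof}

\begin{theorem}[information and resolution]
  \label{theoInfoRes}
  Let $\pi$ be concentrated on weak Bernoulli measures. For almost every
  $F$, we have $\beta(F)\le\rho(F)$, and if $\beta(F)<1$ then
  $\rho(F)\le\beta(F)/(1-\beta(F))$.
\end{theorem}
\begin{proof}
  Let $G$ be the $\pi$-average of $F'_n$ over $F'\in B_n(F,\epsilon)$.
  Then $P_n\ge e^{-\Res_n(F,\epsilon)}G$ and $\|G-F_n\|\le\epsilon$. The
  set where $F_n>2G$ has $F_n$-probability at most $2\epsilon$, so
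  \begin{align}
    F(R_n>\Res_n(F,\epsilon)+\log2)\le2\epsilon.
  \end{align}
  Since $\epsilon$ is an arbitrary positive rational, Theorem
  \ref{theoRadius} gives $\beta(F)\le\rho(F)$.

  For a rational $\kappa\in(0,1)$, apply Theorem \ref{theoLists} with
  $Q_n=P_n$ and $\epsilon=1/40$. Then apply Theorem \ref{theoBalls} with
  radius $1/8$ and $\nu_k$ uniform on $\Lambda_k$. For almost every $F$
  with $\beta(F)<\kappa$, we obtain
  $\Res_k(F,1/4)\le\log\card\Lambda_k+2\log k$ for all large powers of
  two. By monotonicity in $k$, this yields
  $\rho(F)\le\kappa/(1-\kappa)$.
\end{proof}

\section{Stable selection of a model}
\label{appStable}

We need statistics that fluctuate almost as little as IID averages. They
may be biased, as long as the bias is small and is the same in every
sample. We obtain them by iterating a trimmed mean, in the manner of the
remedian of Rousseeuw and Bassett \cite{RB}.

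Put $\epsilon_0:=1/200$. Let $r$ be a power of two so large that
\begin{align}
  \sigma:=46/\sqrt r\le\epsilon_0/4.
\end{align}
Write $\sigma=(2r)^{-\eta}$ and note that $\eta\to1/2$ as $r\to\infty$.
Put $L_i:=(2r)^i$. A string of length $L_{i+1}$ splits into $2r$ blocks of
length $L_i$, and we call the $r$ odd-numbered blocks its
\emph{children}. The \emph{trimmed mean} of $r$ numbers is the average of
what remains after the $r/4$ smallest and the $r/4$ largest are removed.
For $f:\X^{L_j}\to[0,1]$, we define $T_if:\X^{L_i}\to[0,1]$ for $i>j$ as
follows. The value of $T_{j+1}f$ is the ordinary mean of $f$ over the
children. For $i>j$, the value of $T_{i+1}f$ is the trimmed mean of $T_if$
over the children.

One trimmed mean shrinks the fluctuations by the factor $\sigma$.
\begin{theorem}
  \label{theoTrim}
  Consider $r$ independent copies of a bounded variable $V$ together with
  a mark, good or bad. Suppose that $\Pr(\text{bad})\le1/16$ and
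  $\Pr(\text{good},\,|V-c|>ts)\le2e^{-t^2}$ for all $t\ge0$. Then there is
  a number $c'$ with $|c'-c|\le2s$ such that the trimmed mean $T$
  satisfies
  \begin{align}
    \Pr(\text{at most $r/8$ copies are bad},\ |T-c'|>ts\sigma)\le2e^{-t^2}
    \quad\text{for all $t\ge0$}.
  \end{align}
\end{theorem}
\begin{proof}
  We may take $c=0$ and $s=1$. Let $H$ and $\hat H$ be the true and the
  empirical distribution function, and let $\Delta:=\sup|\hat H-H|$. We
  have $T=2\int_{1/4}^{3/4}\hat H^{-1}(u)du$, and we put
  $c':=2\int_{1/4}^{3/4}H^{-1}(u)du$. Since
  $\Pr(|V|>2)\le1/16+2e^{-4}<1/8$, we have $|H^{-1}|\le2$ on $[1/8,7/8]$.
  In particular $|c'|\le2$. If $\Delta\le1/8$, then integrating
  $H^{-1}(u-\Delta)\le\hat H^{-1}(u)\le H^{-1}(u+\Delta)$ gives
  $|T-c'|\le8\Delta$.

  Put $v:=t\sigma$. If $v\le8$, then $|T-c'|>v$ implies $\Delta>v/64$. The
  Dvoretzky-Kiefer-Wolfowitz inequality $\Pr(\Delta>x)\le2e^{-2rx^2}$
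  \cite{Massart} bounds the probability by $2e^{-rv^2/2048}$. If $v>8$,
  the event in question forces at least $r/4$ copies, and hence at least
  $r/8$ good copies, to exceed $v-2\ge3v/4$ in absolute value. This has
  probability at most
  \begin{align}
    2^r\big(2e^{-9v^2/16}\big)^{r/8}\le e^{-rv^2/20}.
  \end{align}
  Both bounds are at most $2e^{-t^2}$, since $rv^2=2116\,t^2$.
\end{proof}

Only $r$ blocks are combined at each level, so no mixing rate is needed to
iterate this bound. Let $i_F$ be the least $i$ with $rb_F(L_i)\le1/32$.

\begin{theorem}[stable averages]
  \label{theoStable}
  Let $F$ be weak Bernoulli. For $i\ge i_F$ there are events
  $\mathcal{G}_i$, defined with auxiliary randomization, with
  $F(\mathcal{G}_i)\to1$ and the following property. For every $j$ and
  every $f:\X^{L_j}\to[0,1]$, the limit $\tau_F(f):=\lim_i\E_FT_if$ exists
  and, for $i>j+i_F$,
  \begin{align}
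    \label{Stable}
    \E_F\left[\boole{\mathcal{G}_i}
    \exp\frac{|T_if(X_1^{L_i})-\tau_F(f)|}{\sigma^{i-j-i_F}}\right]\le400.
  \end{align}
  If $j\ge i_F$, then $|\tau_F(f)-\E_Ff|\le\epsilon_0$.
\end{theorem}
\begin{proof}
  We attach a random mark to a string drawn from $F_{L_i}$, and
  $\mathcal{G}_i$ is the event that the mark is good. At level $i_F$ all
  strings are good. At level $i+1$, take $r$ independent marked strings of
  level $i$. Couple them with a string drawn from $F_{L_{i+1}}$ so that
  they equal its children with probability at least $1-rb_F(L_i)$. The
  long string is good if the coupling succeeds and at most $r/8$ of the
  marks are bad. This construction does not depend on $f$ or $j$.

  Let $q_i$ be the probability of a bad mark. If $q_i\le1/16$, the
  Chebyshev inequality gives
  \begin{align}
    q_{i+1}\le rb_F(L_i)+256q_i/r\le rb_F(L_i)+q_i/2.
  \end{align}
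  By induction $q_i\le1/16$ for all $i\ge i_F$, and then $q_i\to0$.

  Put $j':=\max\{j,i_F\}$. We claim that there are numbers $c_i$ such that
  \begin{align}
    \label{Subgaussian}
    F(\mathcal{G}_i,\ |T_if-c_i|>t\sigma^{i-j'})&\le2e^{-t^2},
    &
    |c_{i+1}-c_i|&\le2\sigma^{i-j'}.
  \end{align}
  If $j\ge i_F$, we start at $i=j+1$ with $c_i=\E_Ff$, and the tail bound
  is the Hoeffding inequality for the independent copies. If $j<i_F$, we
  start at $i=i_F$ with $c_i=1/2$, and the tail bound is trivial. Theorem
  \ref{theoTrim} provides the induction step.

  Thus $c_i$ converges to some $\tau$, with
  $|c_i-\tau|\le4\sigma^{i-j'}$. The bounded variables $T_if$ tend to
  $\tau$ in probability, so $\tau=\tau_F(f)$. For $j\ge i_F$ we get
  $|\tau-\E_Ff|\le4\sigma\le\epsilon_0$. Finally, since $j'\le j+i_F$, the
  left-hand side of (\ref{Stable}) is at most
  $e^4(1+2\int_0^\infty e^{t-t^2}dt)<400$ by (\ref{Subgaussian}).
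\end{proof}

Now let $G_1,\dots,G_N$ be distributions on $\X^{L_j}$, where $N\le e^M$
and $M\ge1$. Put $A_{uv}:=\{x:G_u(x)>G_v(x)\}$ and
$\lambda:=3M/\epsilon_0$. Given estimates $t_{uv}$ of the probabilities of
these sets, define
\begin{align}
  \label{Weights}
  w_u&:=\Big(\sum_ve^{\lambda[G_u(A_{uv})-t_{uv}]}\Big)^{-1},
  &
  W_u&:=\frac{w_u}{\sum_vw_v}.
\end{align}
Let $f_{uv}$ be the indicator of $A_{uv}$. We write $W^F$ for the vector
$W$ obtained from $t_{uv}=\tau_F(f_{uv})$. For a text $x$ of length $L_i$,
we write $W^x$ for the vector obtained from $t_{uv}=T_if_{uv}(x)$.

\begin{theorem}[stable selection]
  \label{theoSelect}
  Let $F$ be weak Bernoulli.
  \begin{enumerate}
  \item If $j\ge i_F$ and some $G_u$ is within $\epsilon_0$ of $F_{L_j}$,
    then $W^F$ gives mass at least $1-e^{-M}$ to the models within
    $6\epsilon_0$ of $F_{L_j}$.
  \item If $\lambda\sigma^{i-j-i_F}\le1$, then for $X=X_1^{L_i}$ and any
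    list of models,
    \begin{align}
      \E_F\big[\boole{\mathcal{G}_i}\,\|W^X-W^F\|\big]
      \le400\lambda\sigma^{i-j-i_F}.
    \end{align}
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $t_{uv}$ and $w_u$ refer to $W^F$. If $G_*$ is within $\epsilon_0$
  of $F_{L_j}$, then $|t_{uv}-G_*(A_{uv})|\le2\epsilon_0$. Hence
  $w_*\ge e^{-2\lambda\epsilon_0}/N$. Keeping only the term $v=*$ in
  (\ref{Weights}) gives $w_u\le e^{-\lambda(\|G_u-G_*\|-2\epsilon_0)}$. So
  the models farther than $5\epsilon_0$ from $G_*$ have total mass at most
  $N^2e^{-\lambda\epsilon_0}\le e^{-M}$. This proves claim 1.

  Let $\hat w_u$ refer to $W^X$, and put
  $\xi_{uv}:=T_if_{uv}(X)-t_{uv}$. Then
  $w_u/\hat w_u=\sum_vp_{uv}e^{-\lambda\xi_{uv}}$, where the numbers
  $p_{uv}\ge0$ are nonrandom and $\sum_vp_{uv}=1$. Put
  $S_u:=\sum_vp_{uv}e^{\lambda|\xi_{uv}|}$. By the Jensen inequality,
  $1/S_u\le\hat w_u/w_u\le S_u$. Therefore
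  \begin{align}
    \|W^X-W^F\|\le\frac{\sum_u|\hat w_u-w_u|}{\sum_uw_u}
    \le\sum_{u,v}W^F_up_{uv}\big(e^{\lambda|\xi_{uv}|}-1\big).
  \end{align}
  For $s:=\sigma^{i-j-i_F}$ we have $\lambda s\le1$, so convexity gives
  $e^{\lambda|\xi|}-1\le\lambda s\,e^{|\xi|/s}$. Claim 2 now follows from
  (\ref{Stable}).
\end{proof}

To pass from close vectors to equal choices we use correlated sampling
\cite{Broder,Holenstein}. A \emph{selector} is an IID sequence of uniform
points $(u,y)\in\{1,\dots,N\}\times[0,1]$. For a probability vector $W$,
let $\sel(W)$ be the coordinate $u$ of the first point with $y<W_u$. Then
$\sel(W)$ has law $W$. For $d=\|W-W'\|$, the first point below the graph
of $\max\{W,W'\}$ lies below that of $\min\{W,W'\}$ with probability
$(1-d)/(1+d)$. Hence
\begin{align}
  \label{Selector}
  \Pr(\sel(W)\ne\sel(W'))\le2\|W-W'\|.
\end{align}

\section{Resolution and probabilistic facts}
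\label{appProb}

In this appendix, constants may depend on $r$ and $F$.

\begin{theorem}[resolution and facts]
  \label{theoResFacts}
  Let $\pi$ be nonatomic and concentrated on weak Bernoulli measures, and
  let $\delta>0$. There is a system of facts such that, for almost every
  $F$ with $\rho(F)<\infty$ and all $0<c<\rho(F)/(1+(2+\delta)\rho(F))$,
  \begin{align}
    \label{ManyFacts}
    F(\card U(X_1^n)\ge n^c)\to1
    \quad\text{along some sequence of powers of two}.
  \end{align}
  For a finite alphabet and almost every $F$ with $\rho(F)=\infty$,
  condition (\ref{ManyFacts}) holds for some $c>0$.
\end{theorem}
\begin{proof}
  Choose $r$ so that $1/\eta\le2+\delta$.

  \emph{Step 1: Labels.} A \emph{task} is a pair $(j,l)$ of positive
  integers. Among the components with
  $\Res_{L_j}(F,\epsilon_0/2)\le2^l$, choose a maximal family whose
  $L_j$-marginals are pairwise more than $\epsilon_0$ apart. Their balls
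  of radius $\epsilon_0/2$ are disjoint, so the family has at most
  $\exp(2^l)$ members. These marginals form the list of the task, with
  $M=2^l$. An empty list is replaced by any single distribution. Give each
  task its own selector. The \emph{label} of $F$ in the task is
  $\sel(W^F)$, and its \emph{estimate} from a text $x$ is $\sel(W^x)$.
  Labels are measurable in $F$, because $\tau_F(f)$ is a limit of
  expectations. Let $\Gamma_{jl}$ be the set of $F$ whose label is a model
  within $6\epsilon_0$ of $F_{L_j}$.

  A text of length $L_i$ will be used for the tasks in
  \begin{align}
    \mathcal{T}_i:=\{(j,l):2^l\sigma^{i-j}\le i^{-4}\}.
  \end{align}
  These sets have $O(i^2)$ elements and exhaust all tasks. They increase
  with $i$, since $\sigma\le1/16$. Let $l_j(F)$ be the least $l\ge1$ with
  $2^l\ge\Res_{L_j}(F,\epsilon_0/2)+j$. For almost every $F$, almost all
  selectors have the following two properties.
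  \begin{itemize}
  \item[(a)] The $F$-probability that all estimates from $X_1^{L_i}$ for
    the tasks in $\mathcal{T}_i$ equal the labels of $F$ tends to $1$.
  \item[(b)] We have $F\in\Gamma_{jl}$ for all large $j$ and all
    $l\ge l_j(F)$.
  \end{itemize}
  Indeed, by claim 2 of Theorem \ref{theoSelect} and (\ref{Selector}), the
  probability that $\mathcal{G}_i$ holds and some estimate is wrong is
  $O(i^2\cdot i^{-4})$ on average over the selectors. This is summable,
  which gives (a). For $j\ge i_F$ and $l\ge l_j(F)$, the list contains a
  model within $\epsilon_0$ of $F_{L_j}$ by maximality. So
  $F\notin\Gamma_{jl}$ has probability at most $\exp(-2^l)$ by claim 1.
  This is summable over such pairs, since $2^l\ge j$, which gives (b). By
  the Fubini theorem, we fix selectors for which (a) and (b) hold for
  almost every $F$.

  \emph{Step 2: Cells.} Let $C_i(F)$ be the set of components that have
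  the same labels as $F$ in all tasks from $\mathcal{T}_i$. These cells
  form a refining sequence of finite partitions. Distinct ergodic measures
  are mutually singular, so $\|F_k-F'_k\|\to1$ for $F\ne F'$. Hence two
  distinct components satisfying (b) differ in some label. As $\pi$ is
  nonatomic, $\pi(C_i(F))\to0$ for almost every $F$.

  For any measurable set $\Gamma$, summing over cells shows that the set
  of $F\in\Gamma$ with $\pi(\Gamma\cap C_i(F))<i^{-4}\pi(C_i(F))$ has
  measure at most $i^{-4}$. We apply this to all $\Gamma_{jl}$ with
  $(j,l)\in\mathcal{T}_i$ and use the Borel-Cantelli lemma. For such a
  task and $F\in\Gamma_{jl}$, we have
  $\Gamma_{jl}\cap C_i(F)\subset B_{L_j}(F,12\epsilon_0)\subset
  B_{L_j}(F,1/4)$. Thus, for almost every $F$, all large $j$, and all $i$
  with $(j,l_j(F))\in\mathcal{T}_i$,
  \begin{align}
    \label{SmallCell}
    -\log\pi(C_i(F))\ge\Res_{L_j}(F,1/4)-4\log i.
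  \end{align}

  \emph{Step 3: Bits.} Assign to each cell an interval whose length is its
  measure. We do it so that the intervals of each partition tile $[0,1]$,
  and the interval of a cell is tiled by those of its subcells. For almost
  every $F$, the intervals of $C_i(F)$ shrink to a point $\vartheta(F)$. A
  uniform point of the interval of $C_i(F)$, with $F$ drawn from $\pi$, is
  uniform on $[0,1]$ and converges to $\vartheta(F)$. Hence $\vartheta(F)$
  is uniform, and its binary digits $Z_1,Z_2,\dots$ are independent fair
  bits.

  Given a text, take its longest prefix whose length is some $L_i$ and
  compute the estimates for $\mathcal{T}_i$. If they are the labels of a
  cell, let $g(k;\cdot)$ be the $k$-th binary digit of the left end of its
  interval. In all other cases let $g$ equal $2$.

  By the Borel-Cantelli lemma, for almost every $F$ and all large $m$, the
  point $\vartheta(F)$ is farther than $2^{-2m}$ from every multiple of
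  $2^{-m}$. So for large $i$, correct estimates imply
  \begin{align}
    \label{Digits}
    \card U(X_1^n)\ge-\tfrac12\log\pi(C_i(F))-1
    \quad\text{for $L_i\le n<L_{i+1}$}.
  \end{align}
  The right-hand side tends to infinity. By (a), dominated convergence,
  and stationarity, condition (\ref{Knowability}) holds. Thus we have a
  system of facts.

  \emph{Step 4: Exponents.} Write $m_j:=\Res_{L_j}(F,1/4)$ and
  $M_j:=2^{l_j(F)}$. Let $i$ be the least number with
  $(j,l_j(F))\in\mathcal{T}_i$, and put $n_j:=L_i$. Then
  $j<i=O(j+\log M_j)$, and minimality gives
  \begin{align}
    \label{Length}
    n_j\le2rL_j(M_ji^4)^{1/\eta}.
  \end{align}
  By (a), (\ref{SmallCell}), and (\ref{Digits}), with $F$-probability
  tending to $1$,
  \begin{align}
    \label{Count}
    \card U(X_1^{n_j})\ge m_j/2-2\log i-1.
  \end{align}
  Moreover, Theorem \ref{theoRadius} with $s=r$ gives $M_j=O(m_{j+1}+j)$.

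  Suppose that $0<\rho=\rho(F)<\infty$. Then $M_j\le L_j^{\rho+o(1)}$, so
  $n_j\le L_j^{1+\rho/\eta+o(1)}$. By monotonicity of the resolution,
  $m_j\ge L_j^{\rho-o(1)}$ along a subsequence. This proves
  (\ref{ManyFacts}).

  Suppose that $\rho(F)=\infty$ and the alphabet is finite. Then
  $m_j\ge L_j$ for arbitrarily large $j$. Starting from such a $j$,
  increase $j$ as long as $m_{j+1}>m_j^{4r}$. This preserves
  $m_j\ge L_j$. It cannot continue forever, since $\log m_j=O((2r)^j)$ by
  (\ref{Crude}). So there are infinitely many $j$ with $m_j\ge L_j$ and
  $m_{j+1}\le m_j^{4r}$. For these, (\ref{Length}) gives
  $n_j\le m_j^{O(1)}$, and (\ref{Count}) yields (\ref{ManyFacts}) for some
  $c>0$.
\end{proof}

\section{Model complexity and algorithmic facts}
\label{appAlg}

Here $F$ is a fixed stationary process over a finite alphabet. We use the
Shannon-Fano bound $\HH_a(x)\le\HH_a(G)-\log G(x)+O(1)$, valid for any
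rational distribution $G$ on $\X^k$ \cite{LV}.

\begin{theorem}[redundancy and model complexity]
  \label{theoRedModel}
  We have $\beta_a\le\rho_a$. If $b_F(l)=O(l^{-c})$ for some $c>0$ and
  $\rho_a=0$, then $\hilb\E[\HH_a(X_1^k)-\HH(X_1^k)]=0$.
\end{theorem}
\begin{proof}
  If $\|G-F_k\|\le1/4$, then the set where $F_k>4G$ has probability at
  most $1/3$. So the redundancy is at most $\Res^a_k+O(1)$ with
  probability at least $2/3$, which gives the first claim.

  For the second claim, fix an integer $d>3/c$ and put $n:=k^3(k+k^d)$.
  The block $X_1^n$ contains $k^3$ blocks of length $k$ separated by gaps
  of length $k^d$. For large $k$ and any $A\subset\X^k$, the frequency of
  $A$ among them differs from $F_k(A)$ by more than $1/k$ with probability
  at most $1/(4k)+k^3b_F(k^d)<1/4$. Let $G$ attain the minimum in
  $\Res^a_n$. Then the least median of this frequency under $G$ is within
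  $1/k$ of $F_k(A)$. From $G$ and $k$ we can find, by exhaustive search, a
  rational distribution $G'$ on $\X^k$ that is within $2/k$ of these
  medians on all sets $A$. It satisfies $\|G'-F_k\|\le3/k$ and
  $\HH_a(G')\le\Res^a_n+O(\log k)=k^{o(1)}$.

  Apply the Shannon-Fano bound to $(G'+D^{-k})/2$. Its code lengths are
  $O(k)$, so their means under $F_k$ and $G'$ differ by $O(1)$. The mean
  under $G'$ exceeds the entropy of $G'$ by at most $\log2$. By the Fano
  inequality for an optimal coupling, the entropies of $G'$ and $F_k$
  differ by $O(1)$. Hence the expected redundancy is $k^{o(1)}$.
\end{proof}

\begin{theorem}[model complexity and facts]
  \label{theoModelFacts}
  Let $F$ be weak Bernoulli and have a code with exponent $\kappa<1$. For
  each $0<c<\rho_a(1-\kappa)/(1+\kappa)$, there are a computable $g$ and
  an algorithmically random $z$ such that
  $F(\card U_a(X_1^n)\ge n^c)\ge1/2$ for infinitely many $n$.
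\end{theorem}
\begin{proof}
  Choose rationals $\kappa'\in(\kappa,1)$ and $0<\rho'<\rho''<\rho_a$, and
  choose $r$, so that $c\zeta<\rho'$ for
  \begin{align}
    \zeta:=1+\frac{\kappa'}{(1-\kappa')\eta}.
  \end{align}
  Passing from a model on $\X^{L_j}$ to one of its marginals adds $O(j)$
  to its complexity. Hence $\Res^a_{L_j}\ge L_j^{\rho''}$ for infinitely
  many $j$, which we call \emph{rich}. All objects in Steps 1 and 2 will
  be computable from $j$.

  \emph{Step 1: Localized weights.} By (\ref{Barron}) and the Markov
  inequality, condition (\ref{GoodCode}) holds with exponent $\kappa'$.
  For $k=L_j$, take the list $\Lambda_k$ from Theorem \ref{theoLists} with
  $\epsilon=\epsilon_0/5$, and put
  $M:=\lceil\log_2\card\Lambda_k\rceil+j$. Let $n_j:=L_i$ for the least
  $i>j$ with $M\sigma^{i-j}\le1/j$. Then $n_j\le L_j^{\zeta+o(1)}$.

  For each $x\in\X^{n_j}$, compute a rational probability vector within
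  $1/j$ of $W^x$. Let $G^x$ be a member of the list whose ball of radius
  $12\epsilon_0$ has the largest mass under this vector. Let $V^x$ be the
  vector conditioned on that ball. Call $x$ \emph{typical} if
  \begin{align}
    \|V^x-W^F\|\le1/100\quad\text{and}\quad\|G^x-F_k\|\le18\epsilon_0.
  \end{align}
  By Theorem \ref{theoSelect}, $\|W^X-W^F\|\to0$ in probability, and $W^F$
  gives mass tending to $1$ to the models within $6\epsilon_0$ of $F_k$.
  These models form a set of diameter at most $12\epsilon_0$. So, with
  probability tending to $1$, the chosen ball has almost full mass and
  meets this set. Hence $X=X_1^{n_j}$ is typical with probability tending
  to $1$.

  \emph{Step 2: Seeds and hashing.} Put $\ell:=10^5Dn_j$. There are maps
  $Y_1,\dots,Y_\ell$, with $Y_e(x)$ in the support of $V^x$, such that for
  all texts $x,x'\in\X^{n_j}$,
  \begin{align}
    \label{Seeds}
    \frac1\ell\card\{e:Y_e(x)\ne Y_e(x')\}\le2\|V^x-V^{x'}\|+\frac1{100}.
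  \end{align}
  Indeed, by (\ref{Selector}) and the Hoeffding inequality, $\ell$
  independent selectors fail with probability at most
  $D^{2n_j}e^{-2\ell/10^4}<1$.

  Put $m:=\lfloor L_j^{\rho'}\rfloor$ and consider functions
  $h_1,\dots,h_\ell:\Lambda_k\to\{0,1\}^m$. Say that a set
  $A\subset\{0,1\}^m$ \emph{captures} a text $x$ if $h_e(Y_e(x))\in A$ for
  at least half of the seeds $e$. We can choose these functions so that
  \begin{itemize}
  \item[$(*)$] no set $A$ with $\card A\le2^m/8$ captures $2^m$ texts
    whose vectors $V^x$ have pairwise disjoint supports.
  \end{itemize}
  To see this, choose them uniformly at random. For a fixed family of such
  texts, all values $h_e(Y_e(x))$ are independent. So a fixed $A$ captures
  each text independently, with probability at most
  $2^\ell8^{-\ell/2}=2^{-\ell/2}$. The union bound over sets and families
  is $(2D^{n_j}2^{-\ell/2})^{2^m}<1$. Conditions (\ref{Seeds}) and $(*)$
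  are decidable, so we take the first maps that satisfy them.

  \emph{Step 3: Extending a random prefix.} Let $\mu$ be the fair coin
  measure and let $\mathcal{P}:=\{z:K(z_1^l)\ge l-1\text{ for all }l\}$.
  This set is effectively closed, consists of algorithmically random
  sequences, and has positive measure by the Kraft inequality. Fix a
  binary string $w$ with $\mu(\mathcal{P}|w)\ge15/16$ and put
  \begin{align}
    A:=\{v\in\{0,1\}^m:\mu(\mathcal{P}|wv)<1/2\}.
  \end{align}
  Then $\card A\le2^m/8$, and $A$ can be enumerated given $w$ and $j$.

  We claim that for large rich $j$ this set captures no typical text.
  Enumerate the captured texts, and keep a text $x'$ whenever the support
  of $V^{x'}$ is disjoint from the supports of those kept so far. By
  $(*)$, fewer than $2^m$ texts are kept. If a typical $x$ is captured,
  then the support of $V^x$ meets that of $V^{x'}$ for some kept $x'$.
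  Hence $\|G^{x'}-F_k\|\le(24+18)\epsilon_0<1/4$. But $G^{x'}$ is
  determined by $w$, $j$, and the position of $x'$ among the kept texts.
  So $\Res^a_k\le m+O(\log j)$, with a constant depending on $w$. This is
  impossible for large rich $j$.

  Take such a $j$ and a typical $x$. By (\ref{Seeds}), the average of
  $F(Y_e(X)\ne Y_e(x))$ over $e$ is at most $5/100+o(1)<1/4$. So this
  probability is below $1/2$ for more than half of the seeds. Also,
  $h_e(Y_e(x))\notin A$ for more than half of the seeds. Hence there are a
  seed $e$ and a string $v\in\{0,1\}^m$ such that
  \begin{align}
    \label{Extension}
    \mu(\mathcal{P}|wv)\ge1/2
    \quad\text{and}\quad
    F\big(h_e(Y_e(X_1^{n_j}))=v\big)\ge1/2.
  \end{align}

  \emph{Step 4: The function $g$ and the sequence $z$.} List all triples
  $(j,e,w)$, where $e$ is a seed for $j$ and $w$ is a binary string of
  length at most $\log_2j$, in order of increasing $j$. Assign to each
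  triple the least integer $n\ge n_j$ that has not been used yet. Counting
  the earlier triples gives $n\le L_j^{\zeta+o(1)}$. Since $n\ge j$, we
  can compute from $n$ whether it is assigned, and to which triple. If it
  is assigned to $(j,e,w)$, let $g(l;x_1^n)$ be the $l$-th bit of the
  concatenation of $w$ and $h_e(Y_e(x_1^{n_j}))$. In all other cases let
  $g$ equal $2$. This function is total and computable.

  By the Lebesgue density theorem, any string of positive conditional
  measure $\mu(\mathcal{P}|\cdot)$ extends to a string $w$ with
  $\mu(\mathcal{P}|w)\ge15/16$. Start from the empty string and alternate
  this extension with extension (\ref{Extension}), using each time a new
  large rich $j\ge2^{|w|}$. The limit $z$ lies in the closed set
  $\mathcal{P}$. At each stage, for the length $n$ assigned to $(j,e,w)$,
  function $g$ outputs the prefix $wv$ of $z$ with probability at least
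  $1/2$. This prefix has at least $m$ bits, and $m\ge n^c$ for large $j$
  because $c\zeta<\rho'$.
\end{proof}

\section{Hilberg exponents for the examples}
\label{appExamples}

Call a sequence \emph{negligible} if it decays faster than every power of
$n$. In both examples we will have $R_n\le n$, so (\ref{Guess}) gives
$P(\card U(X_1^n)\ge m)\le e^n2^{-m}$. Together with the Borel-Cantelli
lemma, this shows that
\begin{align}
  \label{Negligible}
  P(\card U(X_1^n)\ge n^c)\text{ negligible}
  \implies
  \max\{\gamma(F),\,\hilb\E\card U(X_1^n)\}\le c
\end{align}
for almost every $F$. The \emph{guess} of a text $x$ is the string
$g(1;x)\dots g(m;x)$.

\begin{proof*}{Theorem \ref{theoBlurred}}
  Let $N_j$ be the number of times $t\le n$ with $K_t=j$. For the uniform
  prior, a given sequence of $N_j$ tosses with $s$ heads has marginal
  probability $1/[(N_j+1)\binom{N_j}{s}]$. So its likelihood ratio is at
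  most $N_j+1$. The same bound is obvious for the prior on $\{0,1\}$.
  Hence $R_n\le\sum_j\log(N_j+1)\le n$ and
  \begin{align}
    \E R_n\le\sum_j\log(np_j+1)=O(n^{1/\alpha}).
  \end{align}
  By Theorem \ref{theoUpper}, $\beta(F)\le\hilb\E R_n\le1/\alpha$.

  Let $F$ and $F'$ have parameters $\theta$ and $\theta'$. By
  (\ref{Affinity}),
  \begin{align}
    1-\|F_k-F'_k\|\le
    \Big(1-\frac12\sum_jp_j(\theta_j-\theta_j')^2\Big)^k.
  \end{align}
  So $F'\in B_k(F,1/4)$ implies $k\sum_jp_j(\theta_j-\theta'_j)^2<1$. Let
  $J$ be the largest integer with $kJp_J\ge100$, which is of order
  $k^{1/(\alpha-1)}$. Then $\sum_{j\le J}(\theta_j-\theta'_j)^2\le J/100$
  on the ball. For a random $\theta'$, the terms of this sum are
  independent, lie in $[0,1]$, and have means at least $1/12$. The
  Hoeffding inequality gives $\Res_k(F,1/4)\ge J/100$, so
  $\rho(F)\ge1/(\alpha-1)$. By Theorem \ref{theoInfoRes}, all these bounds
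  on exponents are equalities. The components are IID, so
  $\E\II(X_1^n;X_{n+1}^{2n})=2\E R_n-\E R_{2n}$, and (\ref{Telescope})
  completes the proof of (\ref{Both}).

  For the Santa Fe process, take $Z_j=\theta_j$ and read these bits off
  the text. For $c<1/\alpha$, all $j\le n^c$ occur among $K_1^n$ with
  probability tending to $1$, as in \cite[Appendix C]{D18}. Hence
  $\gamma(F)=1/\alpha$.

  Now take any system of facts for the blurred process, and put
  $J:=\lceil n^{1/(\alpha+1)}\rceil$ and $N:=6J$. For $j>J$ we have
  $np_j\le J$, so
  \begin{align}
    \label{Tail}
    P\Big(\max_{j>J}N_j\ge N\Big)\le\sum_{j>J}\frac{(np_j)^N}{N!}
    \le n\Big(\frac{eJ}{N}\Big)^N\le n2^{-N}.
  \end{align}
  For $w\in\{0,1\}^m$, put $q_w:=P(Z_1^m=w|\theta_1^J)$, and call $w$
  \emph{heavy} if $q_w>2^{-m/2}$. Since $\E q_w=2^{-m}$, a fixed $w$ is
  heavy with probability at most $2^{-m/2}$. The joint law of
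  $\theta_1^J$ and $X_1^n$ has density at most $(n+1)^J$ with respect to
  the product of their laws. Therefore
  \begin{align}
    \label{Heavy}
    P(\text{the guess is heavy})\le(n+1)^J2^{-m/2}.
  \end{align}

  For the other guesses, condition on $\theta_1^J$, on the tosses of the
  first $J$ coins, and on a value of $K_1^n$ outside the event in
  (\ref{Tail}). For $j>J$, write $\theta_j=\Phi(\xi_j)$, where $\Phi$ is
  the normal distribution function. Realize the tosses of coin $j$ as the
  signs of $\xi_j+\chi_{jt}$, $t\le N$, where all $\xi_j$ and $\chi_{jt}$
  are independent standard normal. Let $\xi_j'$ be the standardized mean
  of these $N$ numbers. It has correlation $\omega:=\sqrt{N/(N+1)}$ with
  $\xi_j$, and the deviations from the mean are independent of
  $(\xi_j,\xi_j')$. So the probability of guess $w$ given $(\xi,\xi')$ is
  a function $\phi_w(\xi')$, and $\sum_w\phi_w\le1$.

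  Gaussian hypercontractivity \cite[Chapter 11]{OD} states that
  $\E f(\xi)\phi(\xi')\le\|f\|_{1+\omega}\|\phi\|_{1+\omega}$. Apply it
  with $f=\boole{Z_1^m=w}$, and then use the H\"older inequality. The
  conditional probability of a correct guess that is not heavy is at most
  \begin{align}
    \label{Light}
    \sum_{w}(q_w\E\phi_w)^{\frac1{1+\omega}}
    \le\Big(\sum_wq_w^{1/\omega}\Big)^{\frac{\omega}{1+\omega}}
    \le\big(2^{-m/2}\big)^{\frac{1-\omega}{1+\omega}}
    \le2^{-m/(56J)}.
  \end{align}
  Here the sums run over strings that are not heavy, and the last step
  uses $(1-\omega)/(1+\omega)\ge1/(4N+4)$. For $m=\lceil J\log^2n\rceil$,
  the bounds (\ref{Tail}), (\ref{Heavy}), and (\ref{Light}) are all
  negligible. Hence (\ref{Negligible}) yields (\ref{Blurred}).
\end{proof*}

\begin{proof*}{Theorem \ref{theoDrift}}
  Say that a number $j$ has level $\lfloor\log_2j\rfloor+1$. For each
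  level $l$, take an independent stationary Markov chain on $2^{l^2}$
  states, which at each step is redrawn uniformly with probability
  $2^{-l^3}$ and otherwise stays put. Let $S_t$ be the current state of
  the chain at the level of $K_t$. For a table of independent fair bits
  $\theta(j,s)$, put
  \begin{align}
    X_t:=(K_t,S_t,\theta(K_t,S_t)).
  \end{align}
  Given the table, this process is a factor of a product of mixing
  processes, so it is mixing. Distinct tables give distinct measures, so
  $\pi$ is nonatomic. The information $R_n$ equals $\log2$ times the
  number of distinct table entries read up to time $n$.

  The levels $l\le(\log_2n)^{2/5}$ contain $n^{o(1)}$ entries in total.
  Except with a negligible probability, no chain of a higher level is
  redrawn before time $n$. Then the number of entries read differs by
  $n^{o(1)}$ from the number of distinct values in $K_1^n$. As in the
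  previous proof, the latter is $n^{1/\alpha+o(1)}$ in probability. Hence
  $\beta(F)=1/\alpha$.

  Fix $\epsilon>0$ and draw two texts of length $n$ independently from the
  same component. Except with a negligible probability, their chains are
  in different states at all levels above $\epsilon\log_2n$, and at most
  $n^\epsilon+n^{o(1)}\le n^{2\epsilon}$ entries are read by both texts.
  Each such pair of texts $(x,x')$ has probability at most
  $2^{n^{2\epsilon}}P(x)P(x')$.

  Take any system of facts and put $m:=\lceil n^{3\epsilon}\rceil$. At
  most $2^{m/2}$ strings are guessed with $P$-probability above
  $2^{-m/2}$, and $Z_1^m$ is one of them with probability at most
  $2^{-m/2}$. Under the product $P_n\times P_n$, the two guesses coincide
  on one of the remaining strings with probability at most $2^{-m/2}$. By
  the Jensen inequality,
  \begin{align}
    P(\card U(X_1^n)\ge m)^2
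    &\le P(\text{both guesses equal }Z_1^m)
    \nonumber\\
    &\le2^{-m/2}+2^{n^{2\epsilon}-m/2}+\text{a negligible term}.
  \end{align}
  Since $\epsilon$ is arbitrary, (\ref{Negligible}) completes the proof.
\end{proof*}

\end{document}
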